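\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\err}{{\rm err}}

\begin{document}

\title[Sinkhorn's iteration in the operator norm]
{Convergence of Sinkhorn's iteration\\ in the operator norm\\ with logarithmic dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the error of the classical Sinkhorn iteration for matrix, frame and operator scaling in the operator norm. If a scaling of condition number $\kappa$ exists in dimension $N$, then the error is at most $\ep$ after $O(\ep^{-1}\log(\kappa/\ep)\log N)$ steps, whereas earlier general bounds lose a power of $N$. The proof compares the iterates with a noncommutative running maximum and yields a dimension-free decay estimate for the spectral tails of the marginals. Examples show that the dependence on each parameter is nearly optimal.
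\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the long time behavior of Sinkhorn's iteration
\begin{equation}\label{eq:S}
X_0=1,\qquad X_{k+1}=\Phi_k(X_k)^{-1}\quad\text{for }k\ge0,
\end{equation}
where $\Phi$ is a positive linear map between two matrix algebras, and $\Phi_k$ is $\Phi$ for even $k$ and the adjoint $\Phi^*$ for odd $k$. The iteration looks for a \emph{scaling} of $\Phi$, that is, a pair of positive definite matrices $(X,Y)$ whose two \emph{marginals}
\[
X^{1/2}\Phi^*(Y)X^{1/2},\qquad Y^{1/2}\Phi(X)Y^{1/2}
\]
equal the identity. On diagonal matrices, \eqref{eq:S} normalizes the rows and the columns of a nonnegative matrix in turn \cite{Si}. On full matrix algebras it is Gurvits' operator scaling algorithm \cite{Gu}. With one algebra of each kind, it is Tyler's iteration \cite{Ty}.

One marginal of the pair $(X_k,X_{k+1})$ is exactly the identity. The other is
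\begin{equation}\label{eq:R}
R_k:=X_k^{1/2}X_{k+2}^{-1}X_k^{1/2}.
\end{equation}
We ask how fast the error
\begin{equation}\label{eq:r}
r_k:=\|\log R_k\|
\end{equation}
decays, where $\|\cdot\|$ is the operator norm. For matrices, $r_k\le\ep$ says that \emph{every} row and column sum is within a factor $e^\ep$ of its target. Bounds on the whole spectrum of the marginals also define nearly balanced operators \cite{KLR} and approximate Forster transforms \cite{JLT}. To our knowledge it has been open, even for positive matrices, whether the number of steps needed for $r_k\le\ep$ is polynomial in $1/\ep$ and in the logarithms of the dimension and of the condition number. We show that it is.

Consider first an $n\times n$ matrix with entries in $[\nu,1]$, to be made doubly stochastic. Franklin and Lorenz \cite{FL} proved geometric convergence in Hilbert's projective metric. Their argument controls every row, but the resulting number of steps is a power of $1/\nu$. Kalantari and Khachiyan \cite{KK} obtained a bound of order $\sqrt n\,\ep^{-1}\log(1/\nu)$ for the Euclidean norm of the error; see also \cite{KLRS}. This is the best bound for \eqref{eq:r} with logarithmic dependence on $\nu$ that we know of. He \cite{He1} showed that the factor $\sqrt n$ cannot be removed in the Euclidean norm. Dimension-free rates are available for errors averaged against the target marginals, such as total variation and relative entropy \cite{AWR,DGK,CK,GN}, and Wang \cite{Wa} obtained the rate $1/k$ for asymptotically scalable matrices. A logarithmic number of steps is known to suffice under density or similar structural hypotheses \cite{He1,He2}.

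For operators, the analysis begun by Gurvits \cite{Gu} was completed by Garg, Gurvits, Oliveira and Wigderson \cite{GGOW}. It controls the Frobenius norm of the error and gives a number of steps polynomial in the dimension. Kwok, Lau and Ramachandran \cite{KLR} proved linear convergence of the associated gradient flow under a spectral gap condition. For Tyler's iteration, linear convergence under expansion hypotheses is due to Franks and Moitra \cite{FM} and to Lau and Ramachandran \cite{LR}.

One can also change the algorithm. Second order methods \cite{CMTV,AGLOW,JLT} have a much better dependence on $\ep$. For general nonexpansive maps, averaging and anchoring the iterates give residuals of order $k^{-1/2}$ and $k^{-1}$, respectively \cite{CSV,SS,CKL}. These results do not apply to \eqref{eq:S} itself.

Thus the known analyses of \eqref{eq:S} either need a quantitative form of connectivity, or measure the error by an average in which a single bad eigenvalue is almost invisible. Subsection 1.1 explains how we avoid both, and Subsection 1.2 contains the precise statements.

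\subsection{Key Ideas}

Let $\tau$ denote the normalized trace. Suppose for the moment that all matrices are diagonal and that an exact scaling of condition number $e^D$ exists. Then $u_j=\log X_{2j}$ is a bounded trajectory of an order preserving evolution, and $-\log R_{2j}=u_{j+1}-u_j$ is its time derivative. The classical energy
\begin{equation}\label{eq:E}
E(X,Y)=\tau(Y\Phi(X))-\tau(\log X)-\tau(\log Y)
\end{equation}
decreases at each step by roughly $\tau((R_k-1)^2)$. This does not isolate the few coordinates which still move fast. We need an energy inequality for the \emph{spectral tail}
\begin{equation}\label{eq:m}
m_k(c):=\tau\big((c-R_k)_+^2\big),
\end{equation}
which for $c=e^{-\theta}$ involves only the coordinates of speed larger than $\theta$.

To obtain one, we introduce the envelope
\[
\bar u_j=\max_{i\ge j}\big(u_i-\theta(i-j)\big),
\]
which is the least sequence above $u$ with increments at most $\theta$. In the difference between the energies of $u$ and $\bar u$ the slow coordinates cancel, and what is dissipated dominates $m_{2j}(c)$. By convexity, the initial difference is at most of order $\|\bar u_0-u_0\|_2\,m_0(c)^{1/2}$. Finally, no coordinate can keep an average speed $\theta$ for more than $D/\theta$ steps. Hence $\|\bar u_0-u_0\|_2^2$ is at most of order $D/\theta$ times the total dissipation. Together these facts give
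\begin{equation}\label{eq:idea}
\sum_{j\ge0}m_{2j}(c)\le C\,\frac{1+D}{\theta}\,m_0(c).
\end{equation}
The same inequality holds from every starting time, so the tail decays \emph{exponentially}, at a rate independent of the dimension. The passage from the tail to the operator norm then costs only a logarithm.

Positive definite matrices do not form a lattice \cite{Ka}, so the envelope has no direct meaning for them. We build it backward in time, taking at each step the maximum of just two matrices in a basis which diagonalizes both. This is enough for the energy inequality. However, the direction of fast motion may now rotate, and the bound on the duration of fast motion is lost. We replace it by an inequality of Hardy type, whose weight is a geometric mean of the envelope and the starting point. These two inequalities form Lemma \ref{lem:key}.

Several ingredients have precedents. For Hamilton--Jacobi equations, Barles and Souganidis \cite{BS} control time derivatives through suprema over time with a linear penalty. Cagnetti, Gomes, Mitake and Tran \cite{CGMT} control them through long time averages of a localized dissipation, the localization being made by an adjoint equation. Our energy inequality is akin to Hilpert's inequality for hysteresis operators \cite{Hi}, and \eqref{eq:idea} may be read as a localized form of Brezis' regularizing effect for convex gradient flows \cite{Br}. The maximum of two positive definite matrices that we use also appears in \cite{AGGPS}.

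\subsection{Main Results}

We work under the following assumptions.
\begin{itemize}
\item[(H1)] $\cM_0$ and $\cM_1$ are finite direct sums of full real or complex matrix algebras. Each carries a trace $\tau(\bigoplus_bX_b)=\sum_b\mu_b\tr X_b$, with $\mu_b>0$ and $\tau(1)=1$.
\item[(H2)] $\Phi$ is a linear map from the self-adjoint part of $\cM_0$ to that of $\cM_1$, and $\Phi(X)\succeq0$ whenever $X\succeq0$.
\item[(H3)] $\Phi(1)\succ0$ and $\Phi^*(1)\succ0$, where $\tau(X\Phi^*(Y))=\tau(Y\Phi(X))$.
\end{itemize}
The role of the dimension is played by $N:=1/\min_b\mu_b$, the minimum being over the blocks of both algebras. For a map $X\mapsto\sum_iA_iXA_i^*$ from $n\times n$ to $m\times m$ matrices, $N=\max(m,n)$.

For $X\succ0$ in $\cM_0$, we set
\[
\kappa(X)=\|X\|\,\|X^{-1}\|,\qquad
\err(X)=\big\|\log\big(X^{1/2}\Phi^*(\Phi(X)^{-1})X^{1/2}\big)\big\|.
\]
Thus $\err(X)$ is the error of the pair $(X,\Phi(X)^{-1})$. We call $X$ an \emph{exact scaling} if $\err(X)=0$. The letter $C$ denotes absolute constants.

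\begin{thm}[Main Theorem 1]\label{thm:main1}
Assume {\rm(H1)--(H3)}. Let $X_*\succ0$ in $\cM_0$ satisfy $\err(X_*)\le\eta$ and $\kappa(X_*)\le\kappa$, and let $0<\ep\le1/2$. Then
\[
r_k\le\eta+\ep\qquad\text{for all }\ k\ge\frac{C}{\ep}\,\log\frac\kappa\ep\,\log(2N).
\]
\end{thm}

The matrix $X_*$ is arbitrary and is not used by the algorithm. In particular, no exact scaling needs to exist, and $r_k$ always converges to $\inf_X\err(X)$.

Matrix scaling is the case in which all blocks have size one. Given a nonnegative $m\times n$ matrix $A$ without zero rows or columns, and positive probability vectors $p$ and $q$, we take $\cM_0=\R^n$ with weights $q$, $\cM_1=\R^m$ with weights $p$, and
\begin{equation}\label{eq:matrix}
\Phi(x)_i=\frac1{p_i}\sum_jA_{ij}x_j,\qquad \Phi^*(y)_j=\frac1{q_j}\sum_iA_{ij}y_i.
\end{equation}
The marginals of $(x,y)$ are the column and row sums of $(y_iA_{ij}x_j)$, divided by their targets. Here the bound improves slightly, and we have lower bounds.

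\begin{thm}[Main Theorem 2]\label{thm:main2}
For matrix scaling, the following hold.
\begin{itemize}
\item[(i)] The conclusion of Theorem {\rm\ref{thm:main1}} holds for $k\ge C\ep^{-1}\log(2\kappa)\log(2N)$.
\item[(ii)] Let $0<\ep\le1/4$ and $\kappa\ge3\ep^{-2}$. There is a $2\times2$ instance with $N\le4$ and an exact scaling of condition number at most $\kappa$, for which $r_k\le\ep$ implies $k\ge(8\ep)^{-1}\log(\kappa/3)$.
\item[(iii)] For every integer $n\ge4$ there is a square matrix of order $N\le2(8n)^{n-1}$, with uniform targets and an exact scaling of condition number $2$, for which $r_{n-3}>2/5$.
\end{itemize}
\end{thm}

For an $n\times n$ matrix with entries in $[\nu,1]$, part (i) gives $O(\ep^{-1}\log(2/\nu)\log n)$ steps (Corollary \ref{cor:pos}). In the maximum norm, the factor $\sqrt n$ of \cite{KK} is thus replaced by $\log n$. By (ii), the dependence on $\ep$ and $\kappa$ in (i) is optimal. By (iii), $\log N$ cannot be replaced by $o(\log N/\log\log N)$. We do not know whether the full product in (i) is needed, nor whether the extra $\log(1/\ep)$ in Theorem \ref{thm:main1} can be removed.

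\medskip
Section \ref{sec:2} proves Theorem \ref{thm:main1} and Theorem \ref{thm:main2} (i), with the key estimates in Subsection \ref{sec:key}. Section \ref{sec:3} contains the applications to positive matrices and to Tyler's iteration, and the lower bounds.

\section{Positive Maps between Matrix Algebras}\label{sec:2}

Throughout this section, $X_*$, $\eta$ and $\kappa$ are as in Theorem \ref{thm:main1}, and $D:=\log\kappa$. We write $\|A\|_2^2=\tau(A^2)$ for self-adjoint $A$. Every eigenvalue has weight at least $1/N$, so
\begin{equation}\label{eq:norms}
\|A\|_2^2\le\|A\|^2\le N\|A\|_2^2.
\end{equation}
We use without comment that $\tau(AB)\ge0$ for $A,B\succeq0$, and that $FF^*$ and $F^*F$ have the same eigenvalues in each block. The map $\Phi^*$ is positive because the cone of positive semidefinite matrices is self-dual. By (H3), all the iterates are positive definite.

We need three standard facts, each applied block by block.

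\begin{prop}\label{prop:std}
The following hold.
\begin{itemize}
\item[(i)] If $A\preceq B$ and $f$ is nondecreasing, then $\tau(f(A))\le\tau(f(B))$.
\item[(ii)] For $0\le\alpha\le1$, the mean $A\#_\alpha B:=A^{1/2}(A^{-1/2}BA^{-1/2})^\alpha A^{1/2}$ is order preserving in each of $A,B\succ0$.
\item[(iii)] If $A,B\succ0$ and $\varphi$ is even and convex, then
\[
\tau\big(\varphi(\log A-\log B)\big)\le\tau\big(\varphi(\log(B^{-1/2}AB^{-1/2}))\big).
\]
\end{itemize}
\end{prop}

Part (i) is Weyl's monotonicity principle, and (ii) is in \cite{KA}. Bhatia \cite{Bh1} proves that the norm of $\log A-\log B$ is at most that of $\log(B^{-1/2}AB^{-1/2})$, for every unitarily invariant norm. Taking Ky Fan norms gives weak majorization of the singular values, and (iii) follows; see \cite[Chapter II]{Bh2}.

Thompson's distance $d(A,B)$ is the least $r\ge0$ such that $e^{-r}B\preceq A\preceq e^rB$. Note that $r_k=d(X_k,X_{k+2})$.

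\begin{lem}[Elementary Properties of the Iterates]\label{lem:elem}
The following hold for all $k,j\ge0$ and $c>0$.
\begin{itemize}
\item[(i)] $r_{k+1}\le r_k$ and $d(X_{k+2j},X_k)\le D+\eta j$.
\item[(ii)] $\tau((c-R_{k+2})_+)\le\tau((cR_{k+1}-1)_+)\le\tau((c-R_k)_+)$.
\item[(iii)] $m_{k+2}(c)\le m_k(c)$. If $R_k\succeq c$, then $R_{k+1}\preceq1/c$.
\end{itemize}
\end{lem}

\begin{proof}
The maps $X\mapsto\Phi_k(X)^{-1}$ reverse the order and are homogeneous of degree $-1$, so they do not increase $d$. This gives $r_{k+1}\le r_k$, and reduces the second claim in (i) to $k=0$. The map
\[
T(X):=\Phi^*(\Phi(X)^{-1})^{-1}
\]
preserves the order, is homogeneous of degree one, and satisfies $d(TX_*,X_*)\le\eta$. Normalize $X_*$ so that $X_*\preceq1\preceq\kappa X_*$. Since $X_{2j}=T^j(1)$,
\[
\kappa^{-1}e^{-\eta j}\preceq T^j(X_*)\preceq X_{2j}\preceq\kappa\,T^j(X_*)\preceq\kappa e^{\eta j}.
\]

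For (ii), consider the positive map
\[
\Psi(G)=X_{k+1}^{1/2}\,\Phi_k\big(X_{k+2}^{1/2}GX_{k+2}^{1/2}\big)\,X_{k+1}^{1/2}.
\]
It preserves the trace because $\Phi_{k+1}(X_{k+1})=X_{k+2}^{-1}$. As $\Psi(G)\preceq\Psi(G_+)$, we get $\tau(\Psi(G)_+)\le\tau(G_+)$. Moreover, $\Psi(1)=R_{k+1}$ and $\Psi(R')=1$, where $R'=X_{k+2}^{-1/2}X_kX_{k+2}^{-1/2}$ has the same eigenvalues as $R_k$. Hence
\[
\tau((aR_{k+1}-b)_+)\le\tau((a-bR_k)_+)\qquad\text{for all }a,b\in\R.
\]
Use this with $(a,b)=(c,1)$, and then with $(a,b)=(-1,-c)$ and $k+1$ in place of $k$.

Part (iii) follows from (ii), since $(c-x)_+^2=2\int_0^c(s-x)_+\,ds$ for $x\ge0$.
\end{proof}

\subsection{Spectral Tails and Proof of Theorem \ref{thm:main1}}

For $0<\theta\le1$, define
\begin{equation}\label{eq:Omega}
\Omega(\theta):=
\begin{cases}
D+1&\text{if all blocks have size one},\\
D+\log(3/\theta)&\text{otherwise}.
\end{cases}
\end{equation}
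In both cases $\Omega(\theta)\ge1$. The upper bounds come from the following estimate, in which the dimension does not appear.

\begin{thm}\label{thm:tail}
Let $0<\theta\le1$ and $c=e^{-\eta-\theta}$. For all $k,j\ge0$,
\[
m_{k+2j}(c)\le\exp\Big(1-\frac{\theta j}{200\,\Omega(\theta)}\Big)\,m_k(c).
\]
\end{thm}

We prove it in Subsection \ref{sec:avg}, and first draw the consequences.

\begin{proof}[Proof of Theorem {\rm\ref{thm:main1}} and Theorem {\rm\ref{thm:main2} (i)}]
Let $0<\rho\le1$, and suppose that
\begin{equation}\label{eq:rho}
R_k\succeq e^{-\eta}(1-\rho)\qquad\text{for all }k\ge k_0.
\end{equation}
Take $\theta=\rho/4$ and $c=e^{-\eta-\theta}$. Then $m_k(c)\le e^{-2\eta}\rho^2$ for $k\ge k_0$. Put
\[
j=\big\lceil800\,\rho^{-1}\,\Omega(\rho/4)\,(1+\log(16N))\big\rceil.
\]
By Theorem \ref{thm:tail} and \eqref{eq:norms}, for $k\ge k_0$,
\[
\|(c-R_{k+2j})_+\|^2\le N\,m_{k+2j}(c)\le e^{-2\eta}\rho^2/16.
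\]
Since $c\ge e^{-\eta}(1-\rho/4)$, it follows that \eqref{eq:rho} holds with $\rho/2$ and $k_0+2j$ in place of $\rho$ and $k_0$.

Now \eqref{eq:rho} is true for $\rho=1$ and $k_0=0$. We apply the previous step with $\rho=1,1/2,1/4,\dots$, for as long as $\rho>\ep/2$. The values of $1/\rho$ add up to at most $4/\ep$. Therefore
\[
R_k\succeq e^{-\eta}(1-\ep/2)\succeq e^{-\eta-\ep}
\qquad\text{for }k\ge C\ep^{-1}\Omega(\ep/8)\log(2N).
\]
For these $k$, Lemma \ref{lem:elem} (iii) gives $R_{k+1}\preceq e^{\eta+\ep}$, and so $r_{k+1}\le\eta+\ep$. The two cases of \eqref{eq:Omega} yield the two statements.
\end{proof}

\subsection{Convergence Mechanism: Envelopes of the Iterates}\label{sec:key}

For $A,B\succ0$ in the same algebra, let $M=A^{-1/2}BA^{-1/2}$ and define
\[
A\vee B=A^{1/2}\max(1,M)A^{1/2},\qquad A\wedge B=A^{1/2}\min(1,M)A^{1/2}
\]
by functional calculus. Diagonalizing $M$, we find an invertible $F$ and positive diagonal matrices $a,b$ such that
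\begin{equation}\label{eq:diag}
\begin{aligned}
A&=FaF^*,& A\vee B&=F\max(a,b)F^*,\\
B&=FbF^*,& A\wedge B&=F\min(a,b)F^*.
\end{aligned}
\end{equation}
Thus both $A$ and $B$ lie between $A\wedge B$ and $A\vee B$. Since $\tau(\log X)=\sum_b\mu_b\log\det X_b$, we also have
\begin{equation}\label{eq:mod}
\begin{aligned}
A\vee B+A\wedge B&=A+B,\\
\tau(\log(A\vee B))+\tau(\log(A\wedge B))&=\tau(\log A)+\tau(\log B).
\end{aligned}
\end{equation}

Fix $0<\theta\le1$, and write $c=e^{-\eta-\theta}$, $\Omega=\Omega(\theta)$ and $m_t=m_t(c)$. We pass to a moving frame by setting
\[
s_t=(-1)^t,\qquad a_t=c^{s_t/2},\qquad U_t=a_t^{\,t}X_t.
\]
Then \eqref{eq:S} and \eqref{eq:R} become
\begin{gather}
\Phi_t(U_t)=a_{t+1}U_{t+1}^{-1}\quad\text{for all }t,\label{eq:U}\\
U_t^{1/2}U_{t+2}^{-1}U_t^{1/2}=R_t/c\quad\text{for even }t.\label{eq:UR}
\end{gather}
By Lemma \ref{lem:elem} (i),
\begin{equation}\label{eq:decay}
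U_{t+2j}\preceq e^{D-\theta j}U_t\qquad\text{for even }t\text{ and }j\ge0.
\end{equation}

Fix an even integer $K\ge2$. The \emph{envelope} is defined by $V_K=U_K$, $V_{K+1}=U_{K+1}$ and, for $t=K-1,\dots,0$,
\[
(V_t,W_t)=
\begin{cases}
(U_t\vee V_{t+2},\ U_t\wedge V_{t+2})&\text{if $t$ is even},\\
(U_t\wedge V_{t+2},\ U_t\vee V_{t+2})&\text{if $t$ is odd}.
\end{cases}
\]
By construction,
\begin{equation}\label{eq:signs}
s_t(V_t-U_t)\succeq0\quad(t\le K+1),\qquad s_t(V_t-V_{t+2})\succeq0\quad(t<K).
\end{equation}
Finally, with $h(\lambda)=\lambda-1-\log\lambda\ge0$, we put
\[
\omega_t=\log\big(U_t^{-1/2}V_tU_t^{-1/2}\big),\qquad
\Lambda_t=U_{t+2}^{-1/2}W_tU_{t+2}^{-1/2},
\]
and define the total dissipation by
\[
\cI=\sum_{t<K,\ t\text{ even}}\tau(h(\Lambda_t)).
\]

\begin{lem}[Key Estimates]\label{lem:key}
We have
\begin{itemize}
\item[(i)] $\cI\le\tau\big(\omega_0(1-R_0/c)\big)$,
\item[(ii)] $\|\omega_0\|_2^2\le33\,\Omega\,\theta^{-1}\,\cI$.
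\end{itemize}
\end{lem}

\begin{proof}
We regard the energy \eqref{eq:E} as a function of an unordered pair with one member in each algebra. Let
\[
\mathcal A_t=E(U_t,U_{t+1})-E(V_t,V_{t+1}),\qquad
\ell_t=\tau(\omega_t)=\tau(\log V_t)-\tau(\log U_t).
\]
Then $\mathcal A_K=\ell_K=\ell_{K+1}=0$.

Let $t<K$. By \eqref{eq:signs} and the positivity of $\Phi_{t+1}$,
\[
\tau\big((V_t-V_{t+2})\,\Phi_{t+1}(V_{t+1}-U_{t+1})\big)\le0.
\]
By \eqref{eq:mod}, $V_t-V_{t+2}=U_t-W_t$, and the same relation holds for the traces of the logarithms. Hence
\begin{align*}
E(V_t,V_{t+1})-E(V_{t+2},V_{t+1})
&\le E(V_t,U_{t+1})-E(V_{t+2},U_{t+1})\\
&=E(U_t,U_{t+1})-E(W_t,U_{t+1}).
\end{align*}
Now $\Phi_{t+1}(U_{t+1})=a_tU_{t+2}^{-1}$ by \eqref{eq:U}, and $\tau(\log\Lambda_t)=\ell_{t+2}-\ell_t$ by \eqref{eq:mod}. Therefore
\begin{align*}
\mathcal A_t-\mathcal A_{t+1}
&\ge E(W_t,U_{t+1})-E(U_{t+2},U_{t+1})\\
&=a_t\,\tau(\Lambda_t-1)-\tau(\log\Lambda_t)\\
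&=a_t\,\tau(h(\Lambda_t))+(1-a_t)(\ell_t-\ell_{t+2}).
\end{align*}
We sum over $0\le t<K$ and discard the nonnegative terms $a_t\tau(h(\Lambda_t))$ with $t$ odd. This gives
\begin{equation}\label{eq:lower}
\mathcal A_0\ge a_0\,\cI+(1-a_0)\ell_0+(1-a_1)\ell_1.
\end{equation}

To bound $\mathcal A_0$ from above, take spectral decompositions $\omega_0=\sum_i\xi_iP_i$ and $\omega_1=\sum_j\zeta_jP_j'$, and let
\[
\pi_{ij}=\tau\big(U_0^{1/2}P_iU_0^{1/2}\,\Phi_1(U_1^{1/2}P_j'U_1^{1/2})\big)\ge0.
\]
From \eqref{eq:U} and \eqref{eq:UR},
\[
\sum_{i,j}\pi_{ij}\xi_i=a_0\,\tau(\omega_0R_0/c),\qquad\sum_{i,j}\pi_{ij}\zeta_j=a_1\ell_1.
\]
Using $1-e^x\le-x$, we obtain
\[
\mathcal A_0=\ell_0+\ell_1+\sum_{i,j}\pi_{ij}\big(1-e^{\xi_i+\zeta_j}\big)
\le\ell_0-a_0\,\tau(\omega_0R_0/c)+(1-a_1)\ell_1.
\]
Comparing with \eqref{eq:lower} and dividing by $a_0$ proves (i).

\smallskip
We turn to (ii). For the rest of the proof $t$ is even. Set $Z_t=e^{-\theta t/2}U_0$. We claim that
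\begin{equation}\label{eq:Vbound}
U_t\preceq V_t\preceq e^\Omega U_t,\qquad V_t\preceq e^\Omega Z_t\qquad\text{for }0\le t\le K.
\end{equation}
Indeed, \eqref{eq:decay} bounds $U_{t+2j}$ both by $e^{D-\theta j}U_t$ and by $e^{D-\theta j}Z_t$. Since $A\vee B\preceq A+B$, we have $V_t\preceq\sum_jU_{t+2j}$, and $\sum_{j\ge0}e^{-\theta j}\le3/\theta$. If all blocks have size one, then $V_t$ is the coordinatewise maximum of the $U_{t+2j}$ with $t+2j\le K$, and the last factor is not needed. This proves \eqref{eq:Vbound}.

Let $\alpha=1/\Omega\le1$ and $\beta=\theta/\Omega\le1$. Introduce the weights
\[
\chi_t=\big(V_t^{1/2}Z_t^{-1}V_t^{1/2}\big)^\alpha,\qquad
G_t=V_t^{-1/2}\chi_tV_t^{-1/2}=V_t^{-1}\#_\alpha Z_t^{-1}.
\]
By \eqref{eq:Vbound}, $\chi_t\preceq e$ and $\chi_0\succeq1$. Since $V_t^{-1}\preceq V_{t+2}^{-1}$ and $Z_t^{-1}=e^{-\theta}Z_{t+2}^{-1}$, Proposition \ref{prop:std} (ii) gives
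\begin{equation}\label{eq:G}
G_t\preceq e^{-\beta}G_{t+2}.
\end{equation}

For $A,B\succ0$, write
\[
L(B,A)=\log\big(B^{1/2}A^{-1}B^{1/2}\big),\qquad\Gamma(B,A)=B^{1/2}L(B,A)^2B^{1/2}.
\]
If $A=FaF^*$ and $B=FbF^*$ with $a,b$ diagonal, then $B^{1/2}=Fb^{1/2}O^*=Ob^{1/2}F^*$ for some unitary $O$. Consequently,
\[
L(B,A)=O\log(b/a)\,O^*,\qquad\Gamma(B,A)=F\,b\log^2(b/a)\,F^*.
\]
Let $L_t=L(V_t,U_t)$ and, for $t<K$, let $\tilde L_t=L(V_{t+2},W_t)$. Write $U_t=FuF^*$ and $V_{t+2}=FvF^*$ as in \eqref{eq:diag}. Then both $L_t$ and $\tilde L_t$ are unitarily equivalent to $(\log(v/u))_+$, and
\begin{equation}\label{eq:Gamma}
\Gamma(V_t,U_t)=F\,v\,(\log(v/u))_+^2\,F^*=\Gamma(V_{t+2},W_t).
\end{equation}
In particular, $\|L_t\|\le\Omega$ and $\|\tilde L_t\|\le\Omega$ by \eqref{eq:Vbound}.

The quantity we follow is
\[
Q_t:=\tau\big(G_t\,\Gamma(V_t,U_t)\big)=\tau(\chi_tL_t^2).
\]
We have $Q_K=0$ and $Q_0\ge\|L_0\|_2^2=\|\omega_0\|_2^2$. By \eqref{eq:G} and \eqref{eq:Gamma},
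\begin{equation}\label{eq:Q}
Q_t\le e^{-\beta}\,\tau\big(\chi_{t+2}\tilde L_t^2\big)\qquad\text{for }t<K.
\end{equation}

It remains to compare $\tilde L_t$ with $L_{t+2}$. Let $\varphi(s)=s^2$ for $|s|\le1$ and $\varphi(s)=2|s|-1$ otherwise. This function is even and convex. Moreover $\varphi(s)\le4h(e^s)$, because both sides vanish at $0$ and $|\varphi'(s)|=2\min(|s|,1)\le4|e^s-1|$. The matrix $\Delta:=\tilde L_t-L_{t+2}$ equals $\log A-\log B$ with
\[
A=V_{t+2}^{1/2}W_t^{-1}V_{t+2}^{1/2},\qquad B=V_{t+2}^{1/2}U_{t+2}^{-1}V_{t+2}^{1/2},
\]
and $B^{-1}A$ is similar to $\Lambda_t^{-1}$ in each block. Split $\Delta=\Delta'+\Delta''$, where $\Delta'$ is the spectral part of $\Delta$ in $[-1,1]$. By Proposition \ref{prop:std} (iii),
\begin{equation}\label{eq:Delta}
\|\Delta'\|_2^2+\tau(|\Delta''|)\le\tau(\varphi(\Delta))\le\tau(\varphi(\log\Lambda_t))\le4\,\tau(h(\Lambda_t)).
\end{equation}
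Put $H=L_{t+2}+\Delta'$, so that $\|H\|\le\Omega+1$. Then
\[
\tilde L_t^2=H^2+H\Delta''+\Delta''\tilde L_t,\qquad
H^2\preceq(1+\beta)L_{t+2}^2+(1+\beta^{-1})(\Delta')^2.
\]
Since $0\preceq\chi_{t+2}\preceq e$, we deduce that
\[
\tau\big(\chi_{t+2}\tilde L_t^2\big)\le(1+\beta)Q_{t+2}+e(1+\beta^{-1})\|\Delta'\|_2^2+e(2\Omega+1)\,\tau(|\Delta''|).
\]
Both $1+\beta^{-1}$ and $2\Omega+1$ are at most $3/\beta$. Also $e^{-\beta}(1+\beta)\le1$ and $12e<33$. Hence \eqref{eq:Q} and \eqref{eq:Delta} yield
\[
Q_t\le Q_{t+2}+33\,\beta^{-1}\,\tau(h(\Lambda_t)).
\]
Summing over even $t<K$ gives (ii).
\end{proof}

\begin{rem}
1. The operation $\vee$ is neither associative nor order preserving. The proof uses neither property, since only two matrices are diagonalized at a time. Complete positivity of $\Phi$ is not used either.

2. Identity \eqref{eq:Gamma} expresses that the envelope is constant in the directions where it lies strictly above the trajectory. The weight $G_t$ nevertheless grows in every direction, by \eqref{eq:G}. This is what replaces the bound on the duration of fast motion from Subsection 1.1.
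\end{rem}

\subsection{Averaging in Time and Proof of Theorem \ref{thm:tail}}\label{sec:avg}

We keep the notation of the previous subsection.

\begin{lem}[Summability of the Tails]\label{lem:sum}
For every $k\ge0$,
\[
\sum_{j\ge0}m_{k+2j}\le\frac{66\,\Omega}{\theta}\,m_k.
\]
\end{lem}

\begin{proof}
Subsection \ref{sec:key} used only the recursion $X_{t+1}=\Phi_t(X_t)^{-1}$, the adjointness of consecutive maps, and Lemma \ref{lem:elem} (i). All three are preserved under a shift of the index, so we may take $k=0$.

As $\omega_0\succeq0$, Lemma \ref{lem:key} and the Cauchy--Schwarz inequality give
\[
\cI\le\tau\big(\omega_0(1-R_0/c)_+\big)\le c^{-1}\|\omega_0\|_2\,m_0^{1/2}
\le c^{-1}\big(33\,\Omega\,\theta^{-1}\,\cI\,m_0\big)^{1/2}.
\]
Thus $c^2\cI\le33\,\Omega\,\theta^{-1}m_0$.

On the other hand, let $t<K$ be even. Then $W_t\preceq U_t$, so $\Lambda_t\preceq U_{t+2}^{-1/2}U_tU_{t+2}^{-1/2}$. By \eqref{eq:UR}, the last matrix has the same eigenvalues as $R_t/c$. Since $h(\lambda)\ge\frac12(1-\lambda)_+^2$, Proposition \ref{prop:std} (i) gives
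\[
2c^2\,\tau(h(\Lambda_t))\ge c^2\,\tau\big((1-\Lambda_t)_+^2\big)\ge m_t.
\]
We sum over even $t<K$ and let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:tail}}]
Let $J=\lceil66e\,\Omega/\theta\rceil\le200\,\Omega/\theta$. By Lemma \ref{lem:elem} (iii) and Lemma \ref{lem:sum}, for every $k$,
\[
m_{k+2J}\le\frac1J\sum_{j=1}^Jm_{k+2j}\le e^{-1}m_k.
\]
Iterating, and using Lemma \ref{lem:elem} (iii) once more, we get $m_{k+2j}\le e^{-\lfloor j/J\rfloor}m_k$.
\end{proof}

\section{Matrices and Frames}\label{sec:3}

The condition number of an exact scaling may be very large in general. It is easily bounded when $\Phi$ is strictly positive, by the following well-known argument.

\begin{prop}\label{prop:pos}
Suppose that, for some $b>0$ and $0<\nu\le1$,
\begin{equation}\label{eq:pos}
\nu b\,\tau(X)\tau(Y)\le\tau(Y\Phi(X))\le b\,\tau(X)\tau(Y)\qquad\text{for all }X,Y\succeq0.
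\end{equation}
Then there is an exact scaling $X_*$ with $\kappa(X_*)\le1/\nu$.
\end{prop}

\begin{proof}
By \eqref{eq:pos}, $\nu b\,\tau(Y)\preceq\Phi^*(Y)\preceq b\,\tau(Y)$ for $Y\succeq0$. So $\kappa(TX)\le1/\nu$ for every $X\succ0$, where $T$ is as in the proof of Lemma \ref{lem:elem}. The set $\{X\succ0:\tau(X)=1,\ \kappa(X)\le1/\nu\}$ is compact and convex. Brouwer's theorem, applied to $X\mapsto TX/\tau(TX)$, gives $X_*$ in this set with $TX_*=\lambda X_*$ for some $\lambda>0$. Finally, $\lambda^{-1}=\tau(X_*(TX_*)^{-1})=\tau(\Phi(X_*)\Phi(X_*)^{-1})=1$.
\end{proof}

\subsection{Positive Matrices and Tyler's Iteration}

For the map \eqref{eq:matrix}, condition \eqref{eq:pos} says that $\nu b\le A_{ij}/(p_iq_j)\le b$ for all $i,j$. Theorem \ref{thm:main2} (i) therefore gives the following result.

\begin{cor}\label{cor:pos}
Let $A$ be a positive matrix, and let $\nu$ be the ratio of the smallest to the largest of the numbers $A_{ij}/(p_iq_j)$. Let $0<\ep\le1/2$. After
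\[
k\ge C\ep^{-1}\log(2/\nu)\log(2N)
\]
steps of Sinkhorn's iteration, every row and column sum is within a factor $e^\ep$ of its target.
\end{cor}

In entropic optimal transport with cost $c_{ij}\in[0,\bar c]$ and regularization $\lambda$, one has $A_{ij}=p_iq_je^{-c_{ij}/\lambda}$. The number of steps is then $O((1+\bar c/\lambda)\,\ep^{-1}\log(2N))$.

Next, let $v_1,\dots,v_n$ be nonzero vectors which span $\R^d$. Tyler's iteration is
\[
\Sigma_0=\frac dn\sum_{i=1}^nv_iv_i^T,\qquad
\Sigma_{j+1}=\frac dn\sum_{i=1}^n\frac{v_iv_i^T}{v_i^T\Sigma_j^{-1}v_i}.
\]
An invertible matrix $B$ is an \emph{$\ep$-approximate Forster transform} if
\[
e^{-\ep}\preceq\frac dn\sum_{i=1}^n\frac{(Bv_i)(Bv_i)^T}{|Bv_i|^2}\preceq e^\ep.
\]

\begin{cor}\label{cor:tyler}
Suppose that there are weights $x_i\in[1,\kappa]$ for which the vectors $x_i^{1/2}v_i$ have equal leverage scores, that is,
\[
x_i\,v_i^T\Big(\sum_lx_lv_lv_l^T\Big)^{-1}v_i=\frac dn\qquad\text{for all }i.
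\]
Let $0<\ep\le1/2$. Then $\Sigma_j^{-1/2}$ is an $\ep$-approximate Forster transform for all $j\ge C\ep^{-1}\log(\kappa/\ep)\log(2n)$.
\end{cor}

\begin{proof}
Take $\cM_0=\R^n$ and $\cM_1=\R^{d\times d}$ with their normalized traces, so that $N=n$. Let $\Phi(x)=\frac dn\sum_ix_iv_iv_i^T$. Then $\Phi^*(Y)_i=v_i^TYv_i$, the vector $x$ is an exact scaling, and $\Sigma_j=X_{2j+1}^{-1}$. The matrix $R_{2j+1}=\Sigma_j^{-1/2}\Sigma_{j+1}\Sigma_j^{-1/2}$ is the one in the definition above, with $B=\Sigma_j^{-1/2}$. Apply Theorem \ref{thm:main1} with $\eta=0$.
\end{proof}

Each step costs $O(nd^{\omega-1})$ arithmetic operations, where $\omega$ is the exponent of matrix multiplication. For fixed $\ep$ and $\kappa$ polynomial in $n$, the total is $O(nd^{\omega-1}\log^2n)$. Under the same conditioning assumption, the randomized Newton method of Jambulapati, Li and Tian \cite{JLT} takes $nd^{\omega-1}(n/\ep)^{o(1)}$ operations. Their bound is the better one when $\ep$ is polynomially small.

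\subsection{Slow Examples and End of the Proof of Theorem \ref{thm:main2}}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main2} (ii)}]
Let $b=3/\kappa\le\ep^2$ and
\[
A=\frac12\begin{pmatrix}1-b&b\\ b&1-b\end{pmatrix},\qquad
p=\Big(\frac12,\frac12\Big),\qquad q=\Big(\frac12-\ep,\frac12+\ep\Big).
\]
Then $N\le4$, and Proposition \ref{prop:pos} gives an exact scaling of condition number at most $3/b=\kappa$.

We have $X_0=X_1=1$ and $r_0=-\log(1-2\ep)\le4\ep$. By Lemma \ref{lem:elem} (i), $d(X_k,1)\le4\ep\lfloor k/2\rfloor$. Hence the matrix $B$ obtained by scaling $A$ with the pair $(X_k,X_{k+1})$ satisfies $B_{12}\le\frac b2e^{4\ep k}$.

Suppose that $r_k\le\ep$. Either the row sums or the column sums of $B$ are exact, and the others are within a factor $e^\ep$ of their targets. Subtracting the first column sum from the first row sum, we find
\[
B_{12}\ge\min\Big\{\frac{e^{-\ep}}2-\Big(\frac12-\ep\Big),\ \frac12-\Big(\frac12-\ep\Big)e^\ep\Big\}\ge\frac\ep2.
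\]
Thus $4\ep k\ge\log(\ep/b)\ge\frac12\log(1/b)$.
\end{proof}

In the second example, a defect travels along a path of rapidly decreasing masses, at unit speed and with almost no damping.

\begin{proof}[Proof of Theorem {\rm\ref{thm:main2} (iii)}]
Let $\delta=1/(8n)$. Consider the path with vertices $0,\dots,n$, whose even vertices are columns and whose odd vertices are rows. Put
\[
P_i=\frac{\delta^i}{1+\delta+\dots+\delta^{n-1}}\quad\text{for }0\le i<n,\qquad P_{-1}=P_n=0.
\]
The target of vertex $i$ is $\mu_i=P_{i-1}+P_i$. The entry of $A$ on the edge $\{i,i+1\}$ is $P_i$ for $i\ge1$ and $2P_0$ for $i=0$. All other entries vanish. Halving column $0$ is an exact scaling, of condition number $2$.

Let $\hat X_t$ be $X_t$ with its coordinate $0$ doubled when $t$ is even, and let $\hat X_t=X_t$ when $t$ is odd. Then
\[
\hat X_{t+1}(i)^{-1}=\frac{P_{i-1}\hat X_t(i-1)+P_i\hat X_t(i+1)}{P_{i-1}+P_i}.
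\]
By induction, $u_t:=(-1)^t\log\hat X_t$ takes values in $[0,\log2]$, and $u_t(i)=0$ for $i>t$. The front $f_t:=u_t(t)$ therefore satisfies $f_0=\log2$ and
\[
e^{s_tf_{t+1}}=\frac{e^{s_tf_t}+\delta}{1+\delta}\qquad\text{for }t+1<n,
\]
where $s_t=(-1)^t$. For even $t$ this gives $f_{t+1}\ge f_t-\delta$. For odd $t$ it gives $f_{t+1}\ge f_t-2\delta$, since $e^{f_t}\le2$. Consequently,
\[
r_{n-3}\ge u_{n-1}(n-1)-u_{n-3}(n-1)=f_{n-1}\ge\log2-\frac14>\frac25.
\]

To obtain uniform targets, replace vertex $i$ by $\mu_i/P_{n-1}$ identical copies, and divide each entry evenly among the corresponding pairs of copies. These numbers are integers because $1/\delta$ is an integer. The new matrix is square, of order $1/P_{n-1}\le2(8n)^{n-1}$. On vectors which are constant on each group of copies, the maps \eqref{eq:matrix} are unchanged. Hence so are the errors $r_k$ and the condition number of the exact scaling.
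\end{proof}

\end{document}
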